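\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\den}{\operatorname{den}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Primes with a missing digit to large moduli]{Primes with a missing digit: arithmetic progressions to large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nath proved three theorems of Bombieri--Vinogradov type for the primes up to $X$ that omit one digit in a large base. We improve all three. For well-factorable weights we pass the square-root barrier, raising the level from $X^{1/2-\delta}$ to $X^{19/37-\delta}$. The same level holds for smooth moduli, with absolute values. For arbitrary moduli and residue classes we raise the exponent from $1/3$ to $4/9$, and to $1/2$ under the Generalized Riemann Hypothesis. For products of two moduli we raise it from $4/9$ to $9/19$.
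\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Main results and outline of the proof}

\section{Introduction}

Fix a base $b\ge3$ and a digit $a_0\in\{0,\dots,b-1\}$. Put $X=b^k$, where $k\to\infty$, and let
\[
\mathcal A=\Big\{\sum_{0\le j<k}n_jb^j:\ n_j\in\{0,\dots,b-1\}\setminus\{a_0\}\Big\}.
\]
This set has $X^\zeta$ elements, where $\zeta=\log(b-1)/\log b$. Maynard showed that there are infinitely many primes with a missing digit when $b\ge10$ \cite{May1}, and counted them asymptotically when $b$ is large \cite{May2}.

Their distribution in arithmetic progressions was studied by Nath \cite{Nath}. Fix a last digit $r\ne a_0$ with $(r,b)=1$, and let $\mathcal A_r=\{n\in\mathcal A:n\equiv r\ (b)\}$. For $(d,bc)=1$ write
\[
\cE(d,c)=\sum_{n\equiv c\,(d)}\Lambda(n)1_{\mathcal A_r}(n)-\frac1{\varphi(d)}\frac b{\varphi(b)}\#\mathcal A_r .
\]
For $b$ large in terms of $\delta$, Nath obtained the bound $O(X^\zeta(\log X)^{-A})$ for three averages of this error:
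\begin{itemize}
\item the sum of $\max_c|\cE(d,c)|$ over $d\le X^{1/3-\delta}$ \cite[Theorem 1]{Nath};
\item for fixed $c$, the sum of $|\cE(d_1d_2,c)|$ over coprime $d_1\le X^{1/3-\delta}$ and $d_2\le X^{1/9}$ \cite[Theorem 2]{Nath};
\item for fixed $c$, the sum of $\xi(d)\cE(d,c)$, where $\xi$ is well-factorable of level at most $X^{1/2-\delta}$ \cite[Theorem 3]{Nath}.
\end{itemize}
To our knowledge these are still the best published ranges. We extend each of them.

\begin{thm}\label{T1}
Let $\delta>0$, and suppose that $b$ is large enough in terms of $\delta$. For every $A>0$,
\[
\sum_{\substack{d\le X^{4/9-\delta}\\(d,b)=1}}\max_{(c,d)=1}|\cE(d,c)|\ll_{A,b,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

For a fixed residue class and a product of two moduli, the exponent becomes $1/3+8/57=9/19$.

\begin{thm}\label{T2}
Let $\delta>0$, and suppose that $b$ is large enough in terms of $\delta$. For every integer $c\ne0$ and every $A>0$,
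\[
\mathop{\sum_{d_1\le X^{1/3-\delta}}\ \sum_{d_2\le X^{8/57-\delta}}}_{(d_1,d_2)=(d_1d_2,bc)=1}|\cE(d_1d_2,c)|\ll_{A,b,c,\delta}\frac{X^\zeta}{(\log X)^A}.
\]
\end{thm}

If the sizes of the two factors may be chosen freely, we can treat moduli larger than $X^{1/2}$.

\begin{definition}
Let $\mathcal F(D)$ be the set of positive integers $d$ such that, for every $S\in[1,D]$, there is a factorization $d=sq$ with $s\le S$ and $q\le D/S$.
\end{definition}

The set $\mathcal F(D)$ grows with $D$. It contains every $d\le D/y$ with no prime factor above $y$. It also contains the support of every well-factorable function of level $D$, and such functions are bounded by $1$.

\begin{thm}\label{T3}
Let $\delta>0$, and suppose that $b$ is large enough in terms of $\delta$. For $1\le D\le X^{19/37-\delta}$, every integer $c\neq0$ and every $A>0$,
\[
\sum_{\substack{d\in\mathcal F(D)\\(d,bc)=1}}|\cE(d,c)|\ll_{A,b,c,\delta}\frac{X^\zeta}{(\log X)^A}.
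\]
In particular, this bound holds for $\sum_{(d,bc)=1}\xi(d)\cE(d,c)$ whenever $\xi$ is well-factorable of level $D$.
\end{thm}

Here $19/37=1/2+1/74$. So Theorem \ref{T3} is an analogue, for primes with a missing digit, of the theorems of Bombieri--Friedlander--Iwaniec \cite{BFI} and Zhang \cite{Zh}.

The target set in \cite{Nath} is Theorem \ref{T1} with $1/2$ in place of $4/9$. We do not reach it unconditionally. We do show that it follows from the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH).

\begin{thm}\label{T4}
Assume GRH. Then Theorem \ref{T1} holds with $X^{1/2-\delta}$ in place of $X^{4/9-\delta}$.
\end{thm}

\begin{remark}
A proof of GRH has recently been claimed; see the discussion in \cite{GRH}. We have not checked it, and we keep GRH as a hypothesis. Theorems \ref{T1}--\ref{T3} do not use it.
\end{remark}

Nath's exponents come from estimates for $\Lambda(n)e(n\theta)$ in progressions. For these sums the level $1/3$ appears in Todorova--Tolev \cite{TT}. The well-factorable level $1/2$ is due to Matom\"aki \cite{Mat}, following Mikawa \cite{Mik}. Shao and Ter\"av\"ainen \cite{ST} extended both levels to nilsequences. Our results rest on new estimates for the same sums, collected in Theorem \ref{T5}.

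\subsection*{Notations}
We may and do assume that $\delta\le1/100$, and we put
\[
P=X^{\delta/1000}.
\]
\begin{itemize}
\item $F\lesssim G$ means that $F\ll_\varepsilon X^\varepsilon G$ for every $\varepsilon>0$. Constants may depend on $\delta$, on $b$, and on $c$ when $c$ is fixed. We use the divisor bound freely.
\item $n\sim N$ means $N<n\le2N$. Also $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.
\item $\bar n$ is the inverse of $n$ to the relevant modulus, and $\den(\psi)$ is the reduced denominator of a rational $\psi$.
\item For $F$ on $\mathbb Z/d\mathbb Z$ we put $\widehat F(a)=d^{-1}\sum_xF(x)e(-ax/d)$.
\item A sequence $\beta$ is \emph{at scale} $N\ge1$ if it is supported on $n\asymp N$ and $\beta(n)\lesssim1$. It is \emph{smooth} if also $\beta(n)=W(n/N)$, where $W$ is supported on $x\asymp1$ and $W^{(j)}\ll_j\log X$ for all $j\ge0$.
\end{itemize}

\subsection*{Organization of the paper}
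Section \ref{setup} states the exponential sum estimates and describes the method. They are proved in Part \ref{pexp}. Theorems \ref{T1}--\ref{T4} are deduced in Part \ref{pcircle}.

\section{Set-up and outline of the proof}\label{setup}

Following Drappeau \cite{Dra}, we remove the characters of small conductor from the outset. Put
\[
\fu_d(n)=\frac1{\varphi(d)}\sum_{\substack{\chi\bmod d\\ \operatorname{cond}\chi>P}}\chi(n),\qquad
\fp_f(n)=\frac1{\varphi(f)}\sum_{\substack{\chi\bmod f\\ \chi\text{ primitive}}}\chi(n).
\]

\begin{lemma}\label{Lu}
Let $d\le X$.
\begin{enumerate}
\item[(i)] We have
\begin{align}
\fu_d(n)&=\sum_{lf=d,\ f>P}\frac{\varphi(f)}{\varphi(d)}1_{(n,l)=1}\fp_f(n)\label{u1}\\
&=1_{n\equiv1\,(d)}-\frac{1_{(n,d)=1}}{\varphi(d)}\sum_{f\mid d,\ f\le P}\ \sum_{g\mid f}\mu(f/g)\varphi(g)1_{n\equiv1\,(g)}.\label{u2}
\end{align}
\item[(ii)] The functions $\fu_d$ and $\fp_d$ are real, vanish unless $(n,d)=1$, and are $\lesssim(n-1,d)/d$. Hence each is a combination of indicators of reduced classes modulo $d$, with coefficients of total size $\lesssim1$.
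\item[(iii)] Let $v\le P$ and let $L$ be a common multiple of $d$ and $v$. For all integers $a,t$, the sum of $\fu_d(tn)e(an/v)$ over the units $n$ modulo $L$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(n,f)=1$ we have $\varphi(f)\fp_f(n)=\sum_{g\mid(f,n-1)}\mu(f/g)\varphi(g)$, which is at most $(n-1,f)$ in size. Sorting characters by conductor gives (i) and (ii). On the units modulo $L$, the function $e(an/v)$ is a combination of characters of conductor dividing $v$. This gives (iii).
\end{proof}

For a finitely supported sequence $\gamma$ and $(c,d)=1$, let
\[
\cU_\gamma(\theta;d,c)=\sum_n\gamma(n)e(n\theta)\fu_d(n\bar c).
\]
We omit the subscript when $\gamma(n)=\Lambda(n)1_{n<X}$.

\begin{thm}\label{T5}
Uniformly for real $\theta$, each of the following sums is $\lesssim XP^{-1/400}$:
\begin{enumerate}
\item[(i)] the sum of $\max_{(c,d)=1}|\cU(\theta;d,c)|$ over $d\le X^{4/9-\delta}$;
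\item[(ii)] for fixed $c\ne0$, the sum of $|\cU(\theta;d_1d_2,c)|$ over $d_1\le X^{1/3-\delta}$ and $d_2\le X^{8/57-\delta}$ with $(d_1,d_2)=(d_1d_2,c)=1$;
\item[(iii)] for fixed $c\ne0$, the sum of $|\cU(\theta;d,c)|$ over $d\in\mathcal F(X^{19/37-\delta})$ with $(d,c)=1$;
\item[(iv)] under GRH, the sum of $\max_{(c,d)=1}|\cU(\theta;d,c)|$ over $d\le X^{1/2-\delta}$.
\end{enumerate}
\end{thm}

Since a power is saved for every $\theta$, the $L^1$ bound for the Fourier transform of $\mathcal A_r$ is enough to insert the digit condition. The conductors up to $P$ are covered by Nath's theorems.

The proof of Theorem \ref{T5} has three ingredients. The first two concern bilinear sums over $m\sim M$ and $n\sim N$, with $N\le M$ and $MN\approx X$.

\emph{Arbitrary moduli.} The usual Type II estimate needs $D<N$. We apply Cauchy's inequality in $m$ alone, which produces two moduli $d,d'$, and we shift $m$ by $jd'+j'd$. Each congruence then involves only one of the shifts, and the phase becomes bilinear. Two more applications of Cauchy's inequality, as for Gowers's box norm, leave functions that are periodic modulo $d$ and $d'$. This works for $D^3<\min(XN,N^4)$. The case $N=X^{1/3}$ is what limits us to $4/9$.

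\emph{Factorable moduli.} We use the dispersion method as arranged in \cite{BFI,Zh,Pol}. The twist moves the Poisson frequencies to a short window whose position depends on $\theta$. If $n$ and $n'$ are the two copies of the shorter variable, this position is independent of $n$ once $n'-n$ is fixed. We therefore seek cancellation only in the sum over $n$. The spacing of rationals shows that its modulus is almost always large.

\emph{Use of GRH.} On a reduced class modulo $d$, the function $e(an/d^2)$ is a constant times a Dirichlet character modulo $d^2$. This is the first-order case of Postnikov's formula \cite{Pos}. It parallels the approximation of phases by $n^{it}$ on short intervals, as in \cite{MS}. It lets us apply Dirichlet's approximation theorem to $d^2\theta$ in place of $\theta$.

\part{Exponential sums}\label{pexp}

\section{Preliminary estimates and Type I estimate}

The first two lemmas are standard counting results.

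\begin{lemma}\label{farey}
Let $I$ be an interval of length $\sigma$, let $F,Y\ge1$, and let $i\in\{1,2\}$. Then
\[
\sum_{\substack{\psi\in I\cap\mathbb Q\\F\le\den(\psi)\le Y}}\Big(\frac Y{\den(\psi)}\Big)^i\ll\Big(\frac YF\Big)^i+\sigma Y^2\log2Y.
\]
\end{lemma}

\begin{proof}
The interval contains $O(1+\sigma T^2)$ rationals with denominator at most $T$. Sum over dyadic ranges of denominators.
\end{proof}

\begin{lemma}\label{vino}
Suppose that $\|t\theta\|\le\sigma$ for exactly $R\ge1$ integers $t\in[1,T]$. Then either $R\ll\sigma T$, or some positive integer $v\le T/R$ satisfies $\|v\theta\|\le\sigma/R$.
\end{lemma}

\begin{proof}
Consider the lattice points $(t,a)$ with $|t|\le T$ and $|t\theta-a|\le\sigma$. If they are not collinear, Pick's theorem shows that there are $O(\sigma T)$ of them. Otherwise they are multiples of one primitive point $(v,a)$, and they include $(Rv,Ra)$.
\end{proof}

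The next lemma is a form of Heath-Brown's $q$-van der Corput estimate \cite{HB1}; compare \cite[Section 4]{Pol}.

\begin{lemma}\label{vdc}
Let $q_1,\dots,q_h\ll X$ be positive integers, with $h\le5$. Write $q_1\cdots q_h=R_1R_2$, and let $R_0$ be the squarefull part of this product. For integers $a_i,l_i,t_i$ with $(t_i,q_i)=1$, put
\[
\Psi(n)=e\Big(\sum_i\frac{a_it_i\overline{(n+l_i)}}{q_i}\Big),\qquad v=\den\Big(\sum_i\frac{a_i}{q_i}\Big),
\]
with $\Psi(n)=0$ if one of the inverses does not exist. If $1\le N\ll X$ and $I$ is an interval of length at most $N$, then
\[
\sum_{n\in I}\Psi(n)\lesssim R_0^{1/2}\Big(Nv^{-1/2}+N^{1/2}\big(R_1^{1/2}+R_2^{1/4}\big)\Big).
\]
\end{lemma}

\begin{proof}
The bound is trivial if $R_0>N$, so suppose that $N'=N/R_0\ge1$. By the Chinese Remainder Theorem, $\Psi$ is a bounded function of period $R_0$ times the factors
\[
1_{p\nmid n+l_p}\,e\big(A_p\overline{(n+l_p)}/p\big),\qquad p\mid R_1R_2/R_0.
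\]
Each such $p$ divides exactly one $q_i$, so $p\nmid A_p$ if and only if $p\mid v$. The product $f$ of the primes with $p\nmid A_p$ is therefore at least $v/R_0$. For the other primes the factor is $1-1_{p\mid n+l_p}$.

Expand these last factors and fix $n$ modulo $R_0$. After linear changes of variable we are left with $\lesssim R_0$ sums over intervals of length at most $N'$. Each summand $\Psi_f$ is a product over $p\mid f$ of factors as above, with $p\nmid A_p$. Write $f=f_1f_2$ with $f_i\le R_i$. It suffices to show that each sum is
\[
\lesssim N'f^{-1/2}+N'^{1/2}\big(f_1^{1/2}+f_2^{1/4}\big).
\]

Completion and Weil's bound give $\lesssim N'f^{-1/2}+f^{1/2}$, which is enough if $f_2\le N'$. The claim is trivial if $f_1\ge N'$. Otherwise put $T=\lfloor N'/f_1\rfloor$, average over the shifts $n\mapsto n+tf_1$ with $1\le t\le T$, and apply Cauchy's inequality. The square of the sum is
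\[
\ll\frac{N'}{T^2}\sum_{t,t'\le T}\Big|\sum_{n\in I_{t,t'}}\Psi_{f_2}(n+tf_1)\overline{\Psi_{f_2}(n+t'f_1)}\Big|,
\]
where the $I_{t,t'}$ are intervals of length at most $N'<f_2$. If $p\mid f_2$ and $p\nmid t-t'$, the phase has two distinct simple poles modulo $p$. Completion and Weil's bound thus show that the inner sum is $\lesssim f_2^{1/2}(t-t',f_2)^{1/2}$. Treating $t=t'$ trivially, we get $\lesssim N'^2/T+N'f_2^{1/2}$, as required.
\end{proof}

The sum of $R_0^{-1/2}$ over squarefull $R_0\le Y$ is $O(\log 2Y)$. So, by the divisor bound, the factor $R_0^{1/2}$ in Lemma \ref{vdc} has average $\lesssim1$ when the $q_i$ run independently over dyadic intervals.

From now on $\alpha$ and $\beta$ are sequences at scales $M$ and $N$, with $MN\ll X$.

\begin{lemma}[Type I estimate]\label{typeI}
If $\beta$ is smooth and $D\le X$, then
\[
\sum_{d\le D}\max_{(c,d)=1}|\cU_{\alpha*\beta}(\theta;d,c)|\lesssim MN\Big(\frac DN+\frac1P\Big).
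\]
\end{lemma}

\begin{proof}
Fix $m$ and a dyadic range $d\sim D'$. By Lemma \ref{Lu}, the function $n\mapsto\fu_d(mn\bar c)$ is a combination of the functions $e(an/d)$ with $\den(a/d)>P$, each with coefficient $\lesssim1/d$. The sum $\sum_n\beta(n)e(n(m\theta+a/d))$ is $\lesssim N$. By Poisson summation it is negligible unless $\|m\theta+a/d\|\le X^\varepsilon/N$. By Lemma \ref{farey} there are $\lesssim D'/P+D'^2/N$ such pairs $(d,a)$. Now sum over $m$ and $D'$.
\end{proof}

\section{Type II estimates}

In the proofs of this section we may assume that $|\alpha|,|\beta|\le1$ and that the supports lie in $m\sim M$ and $n\sim N$. Indeed, we can rescale and split the sequences into $O(1)$ pieces. A smooth $\beta$ then still has total variation $\lesssim1$, which is all we use here.

\subsection{Arbitrary moduli}
Put
\[
Z=P^{1/40},\qquad\Delta(D)=\frac1N+\frac DM+\frac{D^3}{MN^2}+\frac{D^3}{N^4}.
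\]

\begin{lemma}\label{minor}
Let $\alpha,\beta$ be normalized as above. Let $D\ge1$ and $\Delta(D)\ll1/P$. Suppose that $\|v\theta\|>Z^3/(MN)$ for all $1\le v\le2Z^2$. Then
\[
\mathcal S:=\sum_{d\sim D}\max_{(c,d)=1}\Big|\sum_{mn\equiv c\,(d)}\alpha(m)\beta(n)e(mn\theta)\Big|\lesssim MNZ^{-1/10}.
\]
\end{lemma}

\begin{proof}
Let the maximum be attained at $c_d$. Put
\[
J=\lfloor M/D\rfloor,\quad\rho=N/D,\quad V=1+\rho,\quad K=J\rho,\quad G=Z^{1/5}.
\]
Since $V/\rho=1+D/N$, the hypothesis gives
\begin{equation}\label{small}
\frac{V^2}{J\rho^2}+\frac{V^2}{N\rho^2}\ll\Delta(D)\ll\frac1P .
\end{equation}
In particular $K\gg1$.

\emph{Step 1: shifting by both moduli.}
For $m\in\mathbb Z$ let $w_d(m)=\sum_{n:\,mn\equiv c_d\,(d)}\beta(n)e(mn\theta)$. Take a smooth $W\ge1_{[1,2]}$ supported in $[1/2,3]$. Cauchy's inequality gives
\[
\mathcal S^2\ll M\sum_{d,d'\sim D}\Big|\sum_mW(m/M)w_d(m)\overline{w_{d'}(m)}\Big|.
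\]
Replace $m$ by $m+jd'+j'd$ and average over $1\le j,j'\le J$. The new variable $m$ satisfies $|m|\le4M$. Having imposed this restriction, separate $j$ and $j'$ in $W$ by Fourier inversion. The congruences now say that $(j,n)\in\cP$ and $(j',n')\in\cP'$, where
\begin{align*}
\cP&=\{(j,n):1\le j\le J,\ n\sim N,\ (m+jd')n\equiv c_d\ (d)\},\\
\cP'&=\{(j',n'):1\le j'\le J,\ n'\sim N,\ (m+j'd)n'\equiv c_{d'}\ (d')\}.
\end{align*}
The only part of the phase that links $\cP$ to $\cP'$ is $\theta(dj'n-d'jn')$. Let
\[
B=\sup_{|z|,|z'|\le1}\Big|\sum_{(j,n)\in\cP}\ \sum_{(j',n')\in\cP'}z(j,n)z'(j',n')e\big(\theta(dj'n-d'jn')\big)\Big|,
\]
and let $\E$ denote the average over $d,d'\sim D$ and $|m|\le4M$. We have shown that
\begin{equation}\label{SB}
\mathcal S^2\ll M^2D^2J^{-2}\,\E B=(MN)^2K^{-2}\,\E B.
\end{equation}

\emph{Step 2: the size of $\cP$.}
Fix $d$. Put
\[
\nu(x)=\#\{n\sim N:xn\equiv c_d\ (d)\}\le V,\qquad C(y)=\frac1d\sum_{x\bmod d}\nu(x)\nu(x+y).
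\]
For $g\mid d$, counting pairs $n_1\equiv n_2\ (g)$ gives
\begin{equation}\label{Cg}
\sum_{y\bmod d,\ g\mid y}C(y)\ll\rho\Big(\frac Ng+1\Big).
\end{equation}
In particular $C(0)\ll V\rho$.

The average of $|\cP|^2$ over $m$ is $\ll J\sum_{|j|<J}C(jd')$. The integers $d'\sim D$ are distinct modulo $d$. As $u$ runs over the multiples of $g$ modulo $d$, the product $ju$ runs $l=(j,d/g)$ times over the multiples of $lg$. So $\sum_uC(ju)\ll\rho(N/g+l)$ by \eqref{Cg}. Also $\sum_{|j|<J}(j,d/g)\lesssim J+D/g$. Hence the $d'$ divisible by $g$ contribute
\[
\lesssim\frac{J\rho}D\Big(\frac{JN}g+J+\frac Dg\Big)\ll K^2\Big(\frac1g+\frac1N\Big)
\]
to the average of $|\cP|^2$ over $d'$ and $m$. Summing over $g\mid d$, we find that
\begin{equation}\label{P2}
\E|\cP|^2\lesssim K^2,\qquad\E\,1_{(d,d')>G}|\cP|^2\lesssim K^2/G.
\end{equation}
The same bounds hold for $\cP'$.

\emph{Step 3: removing the coefficients.}
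Define functions modulo $d$ by
\[
\nu_{d,j'}(x)=\sum_{\substack{n\sim N\\xn\equiv c_d\,(d)}}e(\theta dj'n),\qquad F_{d,j',y}(x)=\nu_{d,j'}(x+y)\overline{\nu_{d,j'}(x)}.
\]
Two applications of Cauchy's inequality give $B^4\le|\cP|^2|\cP'|^2\,\Box$, where
\[
\Box=\sum_{j_1,j_2,j_1',j_2'\le J}F_{d,j',jd'}(m+j_2d')\,\overline{F_{d',j,j'd}(m+j_2'd)}\ \ge0,
\]
with $j=j_1-j_2$ and $j'=j_1'-j_2'$. When $(d,d')>G$ we use $B\le|\cP||\cP'|$ instead. By \eqref{P2} and H\"older's inequality,
\begin{equation}\label{EB}
\E B\lesssim K^2/G+K\big(\E\,1_{(d,d')\le G}\,\Box\big)^{1/4}.
\end{equation}

Majorize $1_{|m|\le4M}$ by $W_0(m/M)$, where $W_0\ge0$ is a Schwartz function with Fourier transform supported in $[-1/10,1/10]$. Expand both factors $F$ in Fourier series and sum over $m$. Only frequencies with $\|a/d-a'/d'\|\le1/(10M)$ survive. Here each of $a,a'$ determines the other, and $\|ad'/d\|,\|a'd/d'\|\le1/J$. By the inequality $|zz'|\le|z|^2+|z'|^2$ and symmetry,
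\begin{equation}\label{box}
\E\,1_{(d,d')\le G}\,\Box\ll\frac{J^2}{D^2}\sum_{d\sim D}\sum_{|j'|<J}\Sigma(d,j'),
\end{equation}
where, writing $F_y=F_{d,j',y}$,
\[
\Sigma(d,j')=\sum_{\substack{u\bmod d\\(u,d)\le G}}\ \sum_{|j|<J}\ \sum_{\substack{a\bmod d\\\|au/d\|\le1/J}}|\widehat{F_{ju}}(a)|^2.
\]

\emph{Step 4: counting frequencies.}
Let $h$ be a least absolute residue of $au$ modulo $d$, so that $|h|\le d/J$. Parseval's identity gives
\[
\sum_a|\widehat{F_y}(a)|^2\le V^2C(y),\qquad
\sum_y|\widehat{F_y}(a)|^2=d\sum_\xi|\widehat{\nu_{d,j'}}(\xi+a)\widehat{\nu_{d,j'}}(\xi)|^2\le d\,U(d,j'),
\]
where $U(d,j')=\sum_\xi|\widehat{\nu_{d,j'}}(\xi)|^4$. We split $\Sigma(d,j')$ into three parts.

Suppose that $hj\ne0$. Fix $a$ and $y\equiv ju$. Then $hj\equiv ay\ (d)$ and $0<|hj|<d$, so there are $\lesssim1$ choices of $(h,j)$. Each allows at most $g=(j,d)$ values of $u$, and here $g\mid y$ and $g<J$. By \eqref{Cg}, these terms contribute
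\[
\lesssim V^2\sum_{g\mid d,\ g<J}g\sum_{g\mid y}C(y)\lesssim V^2\rho(N+J).
\]

Suppose that $j=0$ and $h\ne0$. Each $a$ allows at most $2d/J$ values of $u$, so these terms contribute $\ll DV^3\rho/J$.

Suppose that $h=0$. Then $\den(a/d)\le G$, which leaves $\lesssim G$ values of $a$. The terms with $j=0$ contribute $\lesssim GDV^2\rho^2$, because $|\widehat{F_0}(a)|\le C(0)$. For $j\ne0$ the map $u\mapsto ju$ is $(j,d)$-to-one, so the remaining terms contribute $\lesssim GJD\,U(d,j')$.

By \eqref{small}, these bounds add up to
\begin{equation}\label{Sig}
\Sigma(d,j')\lesssim GJD\big(\rho^4/P+U(d,j')\big).
\end{equation}

\emph{Step 5: the fourth moment.}
Put $\lambda=\theta dj'$. Call $(d,j')$ \emph{exceptional} if $\|f\lambda\|\le Z^2/N$ for some $1\le f\le Z$. By Lemma \ref{vino} and the hypothesis on $\theta$, the number of $t\le2ZM$ with $\|t\theta\|\le Z^2/N$ is $\ll M/Z+Z^3M/N\ll M/Z$. Take $t=fd|j'|$, and count the pairs with $j'=0$ trivially. We see that a proportion $\lesssim1/Z$ of all pairs is exceptional.

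We have
\[
\widehat{\nu_{d,j'}}(\xi)=\frac1d\sum_{n\sim N,\ (n,d)=1}e\Big(\lambda n-\frac{\xi c_d\bar n}d\Big).
\]
Complete this sum, and use Weil's bound $|S(l,\xi;d)|\le\tau(d)d^{1/2}(l,\xi,d)^{1/2}$ for Kloosterman sums. Sort the frequencies $l/d$ by their denominator $f$, and for each $f$ single out the one nearest to $\lambda$. With $d_1=\den(\xi/d)$, we obtain
\[
\widehat{\nu_{d,j'}}(\xi)\lesssim\frac1d\sum_{f\mid d}\frac{f+\min(N,f/\|f\lambda\|)}{\max(f,d_1)^{1/2}}.
\]
For a pair that is not exceptional, this is $\lesssim\rho\big(D^{1/2}/N+\max(Z,d_1)^{-1/2}\big)$. For every pair, the same bound holds with $Z$ replaced by $1$. Each $d_1\mid d$ arises from at most $d_1$ values of $\xi$. Since $D^3/N^4\ll1/P$, we get $U(d,j')\lesssim\rho^4$ always, and $U(d,j')\lesssim\rho^4/Z$ unless the pair is exceptional.

Thus $U$ has average $\lesssim\rho^4/Z$. By \eqref{Sig}, the left side of \eqref{box} is $\lesssim K^4G/Z$. Now \eqref{EB} gives $\E B\lesssim K^2Z^{-1/5}$, and the lemma follows from \eqref{SB}.
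\end{proof}

The large sieve handles the remaining values of $\theta$.

\begin{prop}\label{PA}
Suppose that $\Delta(D)\ll1/P$. Then, for all real $\theta$,
\begin{equation}\label{PAeq}
\sum_{l\le X}\frac1{\varphi(l)}\sum_{P<f\le D}\max_{(c,f)=1}\Big|\sum_{(mn,l)=1}\alpha(m)\beta(n)e(mn\theta)\fp_f(mn\bar c)\Big|\lesssim MNP^{-1/400}.
\end{equation}
The same bound holds for $\sum_{d\le D}\max_{(c,d)=1}|\cU_{\alpha*\beta}(\theta;d,c)|$.
\end{prop}

\begin{proof}
The second claim follows from the first by \eqref{u1}. For the first, fix $l$ and absorb the condition $(mn,l)=1$ into $\alpha$ and $\beta$. Restrict to $f\sim F$, where $P\le F\le D$. If $\theta$ satisfies the hypothesis of Lemma \ref{minor}, we finish by that lemma and Lemma \ref{Lu}(ii).

Otherwise $\theta=a/v+\lambda$ with $v\le2Z^2$ and $|\lambda|MN\le Z^3$. Fix $m$ and $n$ modulo $v$, at the cost of a factor $O(Z^4)$. By Mellin inversion with a smooth cutoff, $e(\lambda x)=\int g(t)x^{it}\,dt$ on $[MN,4MN]$, where $g(t)\ll\min(1,Z^6/t^2)$. So separating $m$ and $n$ costs a further factor $O(Z^3)$. Cauchy's inequality and the multiplicative large sieve \cite[Chapter 27]{Dav} now bound the sum over $f\sim F$ by
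\[
\ll\frac{Z^7}F(F^2+M)^{1/2}(F^2+N)^{1/2}(MN)^{1/2}\ll Z^7MNP^{-1/2}.
\]
Here we used $F,M,N\gg P$ and $F^2/(MN)\le\Delta(F)$. This bound is sufficient.
\end{proof}

\subsection{Factorable moduli}

\begin{prop}\label{PB}
Fix $c\ne0$. Let $N\ll M$ and $MN\ge X^{1/2}$. Let $Q,S\ge1$ satisfy $QS\le X$ and $S\ll NP^{-3}$, and put $H=1+SQ^2/M$. Assume one of the following.
\begin{enumerate}
\item[(a)] $SQ/M+H^2N^{-1/2}\big(Q+(SQ)^{1/4}\big)\ll P^{-3}$.
\item[(b)] $H^2N^{-1/2}\big(Q+(SQ^2)^{1/4}\big)\ll P^{-3}$.
\item[(c)] $\beta$ is smooth, and $HN^{-1/2}\big(Q^{1/2}+(SQ)^{1/4}\big)+HM^{-1/4}\ll P^{-3}$.
\end{enumerate}
Then, for all real $\theta$,
\[
\mathop{\sum_{s\le S}\sum_{q\le Q}}_{(q,s)=(qs,c)=1}|\cU_{\alpha*\beta}(\theta;qs,c)|\lesssim MNP^{-1/400}.
\]
\end{prop}

\begin{proof}
The terms of \eqref{u1} with $d=qs$ and $(f,q)\le P$ have $f\le PS$. They are covered by \eqref{PAeq}, since $\Delta(PS)\ll1/P$. The other terms add up to $1_{n\equiv1\,(s)}\fu_q(n)$. The hypotheses survive when $Q$ or $S$ decreases, so we may restrict to $q\sim Q$ and $s\sim S$.

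By Cauchy's inequality, the square of the remaining sum is $\ll SM\mathcal D$, where
\[
\mathcal D=\sum_s\sum_mW(m/M)\Big|\sum_q\lambda_{q,s}\sum_{n:\,mn\equiv c\,(s)}\beta(n)e(mn\theta)\fu_q(mn\bar c)\Big|^2.
\]
Here $W$ is as before, $|\lambda_{q,s}|\le1$, and $\lambda_{q,s}=0$ unless $(q,s)=(qs,c)=1$. Put $G=P^{1/10}$. It suffices to prove that
\begin{equation}\label{Dgoal}
\mathcal D\lesssim MN^2/(SG).
\end{equation}
Open the square, with variables $(q_1,n)$ and $(q_2,n')$. Then $n'=n+\ell s$ with $|\ell|\le N/S$.

\emph{Step 1: large common factors.}
Consider the terms with $g=(q_1,q_2)>G$. They vanish unless $(g,sm)=1$. For $x\asymp MN$, Lemma \ref{Lu}(ii) gives
\[
\sum_{q\sim Q,\ g\mid q}|\fu_q(x\bar c)|\lesssim\frac{(x-c,g)}g .
\]
The sum of $(mn'-c,g)/g$ over $n'\sim N$ with $n'\equiv n\ (s)$ is $\lesssim N/(Sg)+1\ll N/(SG)$. The sum of $(mn-c,g)/g$ over $g\le2Q$ is $\lesssim1$, and there are $\lesssim1$ divisors $s$ of $mn-c$. So these terms satisfy \eqref{Dgoal}.

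\emph{Step 2: Poisson summation.}
Now let $(q_1,q_2)\le G$. We may assume that $(n,sq_1)=(n',q_2)=1$. Insert the expansions
\begin{align*}
1_{mn\equiv c\,(s)}&=\frac1s\sum_{a_0\bmod s}e\Big(\frac{a_0(m-c\bar n)}s\Big),\\
\fu_q(mn\bar c)&=\frac1q\sum_{t\bmod q}\fu_q(t\bar c)\sum_{\substack{a\bmod q\\\den(a/q)>P}}e\Big(\frac{a(m-t\bar n)}q\Big).
\end{align*}
The restriction on $a$ comes from Lemma \ref{Lu}(iii). The sum over $m$ is $O(M)$ and does not depend on $n$. It is negligible unless
\[
\phi\equiv\frac{a_0}s+\frac{a_1}{q_1}+\frac{a_2}{q_2}\pmod 1\qquad\text{for some $\phi$ with}\quad|\phi-\theta\ell s|\le\frac{X^\varepsilon}M.
\]
Let $\Omega=\Omega(s,\ell)$ be the set of such tuples $\omega=(q_1,q_2,a_0,a_1,a_2)$.

Recall that $\sum_t|\fu_q(t\bar c)|\lesssim1$. For each $q_1$, replace the sum over $t_1$ by its largest term and absorb the sign into the coefficients. Then do the same for each $q_2$. Up to a negligible error, the terms under consideration contribute
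\[
\lesssim\frac M{SQ^2}\sum_{|\ell|\le N/S}\ \sum_{s}|\mathcal T|,\qquad
\mathcal T=\sum_n\beta(n)\overline{\beta(n+\ell s)}\sum_{\omega\in\Omega}z_\omega\Phi_\omega(n).
\]
Here $|z_\omega|\le1$, and
\[
\Phi_\omega(n)=e\Big(-\frac{a_0c\bar n}s-\frac{a_1t_1\bar n}{q_1}-\frac{a_2t_2\overline{(n+\ell s)}}{q_2}\Big),
\]
taken to be zero if an inverse does not exist. The unit $t_i$ depends only on $q_i$, $s$ and $\ell$. For \eqref{Dgoal} it is now enough to show that, for each $\ell$,
\begin{equation}\label{Tgoal}
\frac1S\sum_s|\mathcal T|\lesssim NQ^2P^{-1/2}.
\end{equation}

We use three properties of $\Omega$.
\begin{itemize}
\item Given $q_1$, $q_2$ and $\phi$, there are at most $(q_1,q_2)\le G$ tuples.
\item Since $s[q_1,q_2]\phi\in\mathbb Z$, each pair $q_1,q_2$ has $\lesssim SQ^2/M+G\le GH$ tuples.
\item We have $sq_1\phi\equiv sq_1a_2/q_2\pmod1$. So $\den(sq_1\phi)$ divides $q_2$ and exceeds $P/G$. Also $\den(s\phi)$ divides $q_1q_2$ and exceeds $P/G$.
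\end{itemize}

\emph{Step 3: cases} (a) \emph{and} (b).
In case (a), put $i=1$, divide $\Omega$ into blocks according to $q_1$, and let $\psi=sq_1\phi$. In case (b), put $i=2$, take $\Omega$ as a single block, and let $\psi=s\phi$. By Cauchy's inequality,
\[
|\mathcal T|^2\ll NQ^{2-i}\sum_{\omega,\omega'\text{ in the same block}}\Big|\sum_{n\sim N}\Phi_\omega(n)\overline{\Phi_{\omega'}(n)}\Big|.
\]
Within a block, $\psi$ lies in an interval of length $\lesssim SQ^{2-i}/M\ll P^{-3}$. Each value is taken $\lesssim GQ^i/\den(\psi)$ times. By Lemma \ref{farey}, the number of pairs in the block with $\phi=\phi'$ is
\[
\lesssim G^2Q^{2i}\big(G^2P^{-2}+P^{-3}\big)\ll Q^{2i}/P.
\]
These pairs contribute $\lesssim N^2Q^4/P$ to $|\mathcal T|^2$.

If $\phi\ne\phi'$, then $\den(\phi-\phi')\ge M/(2X^\varepsilon)$. Apply Lemma \ref{vdc} with the moduli $s,q_1,q_2,q_2'$ in case (a), and $s,q_1,q_1',q_2,q_2'$ in case (b). Take $R_1=q_2q_2'$, so that $R_2\ll SQ^i$. Since $N\ll M$, the sum over $n$ is
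\[
\lesssim R_0^{1/2}N^{1/2}\big(Q+(SQ^i)^{1/4}\big).
\]
There are $\lesssim G^2H^2$ pairs for each choice of moduli, and $R_0^{1/2}$ has average $\lesssim1$. Therefore
\[
\frac1S\sum_s|\mathcal T|^2\lesssim N^2Q^4\Big(\frac1P+G^2H^2\,\frac{Q+(SQ^i)^{1/4}}{N^{1/2}}\Big)\ll\frac{N^2Q^4}P.
\]
This gives \eqref{Tgoal}.

\emph{Step 4: case} (c).
At most one value of $\phi$ has denominator below $M^{1/2}X^{-\varepsilon}$. It is taken by $\lesssim G^2Q^2/P$ tuples, which we treat trivially. For the other tuples, remove $\beta(n)\overline{\beta(n+\ell s)}$ by partial summation. Then apply Lemma \ref{vdc} with $R_1=q_2$ and $R_2=sq_1$. We get
\[
\frac1S\sum_s|\mathcal T|\lesssim NQ^2\Big(\frac{G^2}P+\frac{GH}{M^{1/4}}+GH\,\frac{Q^{1/2}+(SQ)^{1/4}}{N^{1/2}}\Big).
\]
Again \eqref{Tgoal} follows.
\end{proof}

\section{Exponential sums over primes in arithmetic progressions}

\subsection{Decomposition}
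Apply Heath-Brown's identity \cite{HB2} of order $10$ and a smooth dyadic partition of unity. On $n<X$, this writes $\Lambda$ as a combination of $\lesssim1$ convolutions $\gamma=\gamma_1*\dots*\gamma_h$, with bounded coefficients and $h\le20$. Here $\gamma_i$ is at scale $N_i$, it is smooth if $N_i>2X^{1/10}$, and $Y:=\prod N_i\ll X$.

The cutoff $1_{1\le n<X}$ is an integral of additive characters against a function of $L^1$ norm $O(\log X)$. Our bounds are uniform in $\theta$, so it suffices to prove parts (i)--(iii) of Theorem \ref{T5} for each $\cU_\gamma$. Lemma \ref{Lu}(ii) gives
\begin{equation}\label{triv}
\cU_\gamma(\theta;d,c)\lesssim Y/d+1,
\end{equation}
so we may assume that $Y\ge X/P$. Then
\begin{equation}\label{slack}
X^{\vartheta-\delta}\le Y^\vartheta P^{-999}\qquad(0\le\vartheta\le1).
\end{equation}

Write $N_i=Y^{\nu_i}$ with $\nu_1\ge\nu_2\ge\cdots$. If $\nu_1>23/37$, then Lemma \ref{typeI} with $\beta=\gamma_1$ covers all moduli up to $Y^{19/37}$. So suppose that $\nu_1\le23/37$. We claim that both of the following hold.
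\begin{enumerate}
\item[(A)] Some subsum $\nu$ of the $\nu_i$ lies in $[1/3,1/2]$.
\item[(B)] Either some subsum $\nu$ lies in $[28/74,1/2]$, or $\nu=\nu_1$ lies in $[23/74,28/74]$.
\end{enumerate}
For (A), the first partial sum to reach $1/3$ is at most $2/3$; take it or its complement. Statement (B) is clear if $\nu_1\ge23/74$. Otherwise consider the first partial sum to reach $28/74$. If it has two terms, it is below $46/74$. If it has more, its last term is below $14/74$, so it is again below $46/74$. Take it or its complement.

In each case we write $\gamma=\alpha*\beta$, with scales $M=Y^{1-\nu}$ and $N=Y^\nu$.

\subsection{Proof of Theorem \ref{T5}(i)}
Use (A). By \eqref{slack}, $D=X^{4/9-\delta}$ satisfies $D^3\le Y^{4/3}/P$. Both $MN^2$ and $N^4$ are at least $Y^{4/3}$, and $M\ge Y^{1/2}$. So $\Delta(D)\ll1/P$, and Proposition \ref{PA} applies.\qed

\subsection{Proof of Theorem \ref{T5}(ii)}
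Use (A), and put $S=X^{1/3-\delta}$ and $Q=X^{8/57-\delta}$. If $\nu\ge8/19$, then $(SQ)^3\le Y^{27/19}/P\le MN^2/P$. It follows that $\Delta(SQ)\ll1/P$, and Proposition \ref{PA} applies.

Otherwise $\nu=x/57$ with $19\le x\le24$, and $S\le NP^{-3}$. We check condition (a) of Proposition \ref{PB}. For the moment, replace $S$ and $Q$ by the larger values $Y^{19/57}$ and $Y^{8/57}$. Then $SQ\le M$ and $(SQ)^{1/4}\le Q$. Moreover
\[
H^2QN^{-1/2}\ll Y^{(2\max(0,x-22)+8-x/2)/57}\le1.
\]
By \eqref{slack}, the true value of $Q$ is smaller by a factor of at least $P^{999}$. So (a) holds.\qed

\subsection{Proof of Theorem \ref{T5}(iii)}
Use (B), and put $D=X^{19/37-\delta}$, $S=NP^{-3}$ and $Q=DP/S$. Note that $1\le S\le D$. By \eqref{triv}, the moduli with squarefull part above $P$ contribute $\lesssim XP^{-1/2}$. Factor any other $d\in\mathcal F(D)$ as in the definition, and move its whole squarefull part into the second factor. This gives $d=sq$ with $s\le S$, $q\le Q$ and $(q,s)=1$.

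It remains to check the conditions of Proposition \ref{PB}. Write $\nu=x/74$. For the moment, replace $S$ and $Q$ by the larger values $N$ and $Y^{38/74}/N$, so that $H\asymp Y^{2/74}$. The three or two terms of each condition then have size $Y^{y/74}$, with $y$ as follows.
\[
\begin{array}{c|c|l}
\text{range}&\text{condition}&\text{values of }y\\\hline
28\le x\le36&\text{(a)}&x-36,\quad42-3x/2,\quad(27-x)/2\\
36\le x\le37&\text{(b)}&42-3x/2,\quad23-3x/4\\
23\le x<28&\text{(c)}&21-x,\quad(23-x)/2,\quad(x-66)/4
\end{array}
\]
In the last row $\beta=\gamma_1$ is smooth. Every entry is at most $0$. The final entry, which belongs to $HM^{-1/4}$, is below $-9$. Every other term contains $Q$ to a power at least $1/4$. By \eqref{slack}, the true value of $Q$ is smaller by a factor of at least $P^{995}$. So the stated condition holds in each range.\qed

\subsection{Proof of Theorem \ref{T5}(iv)}
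Assume GRH. We first recall a classical estimate. If $\chi$ has modulus at most $X$ and $|\lambda|\le1$, then
\begin{equation}\label{grh}
\sum_{n<X}\Lambda(n)\chi(n)e(\lambda n)-1_{\chi=\chi_0}\int_2^Xe(\lambda y)\,dy\lesssim X^{1/2}(1+|\lambda|X)^{1/2}.
\end{equation}
Indeed, use the explicit formula truncated at height $X$ \cite[Chapters 17 and 19]{Dav} and partial summation. Up to an error $\lesssim1+|\lambda|X$, the left side is the sum of $-\int_2^Xy^{-1/2+it}e(\lambda y)\,dy$ over the zeros $1/2+it$ with $|t|\le X$. By the second derivative test, each integral is $\lesssim X^{1/2}(1+|t|)^{-1/2}$. By the first derivative test, it is $\lesssim X^{1/2}/|t|$ when $|t|\ge30(1+|\lambda|X)$. There are $O(\log X)$ zeros per unit interval, so \eqref{grh} follows.

Let $d\le D=X^{1/2-\delta}$ and $R=X^{1/2}/d$. Dirichlet's theorem, applied to $d^2\theta$, gives
\[
\theta=\frac a{qd^2}+\lambda,\qquad1\le q\le R,\qquad|\lambda|X\le\frac Rq.
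\]
For $(t,d)=1$, consider $\Phi_t(n)=e(an/(qd^2))1_{n\equiv t\,(d)}$ on the units modulo $qd^2$. For every integer $l$,
\[
\Phi_t\big(n(1+qdl)\big)=e(atl/d)\,\Phi_t(n).
\]
The elements $1+qdl$ form a subgroup of index $\varphi(qd)$. So at most $\varphi(qd)$ Dirichlet characters occur in the expansion of $\Phi_t$. By Parseval's identity, the squares of the moduli of the coefficients sum to $1/\varphi(d)$. The coefficients therefore have total size at most $(\varphi(qd)/\varphi(d))^{1/2}\le q^{1/2}$. By Lemma \ref{Lu}(ii), on the units we have
\[
e\big(an/(qd^2)\big)\fu_d(n\bar c)=\sum_{\chi\bmod qd^2}z_\chi\chi(n),\qquad\sum_\chi|z_\chi|\lesssim q^{1/2}.
\]
Since $q(1+|\lambda|X)\le2R$, we deduce from \eqref{grh} that
\begin{equation}\label{pointwise}
\cU(\theta;d,c)\lesssim\frac{|z_{\chi_0}|X}{1+|\lambda|X}+\frac{X^{3/4}}{d^{1/2}}.
\end{equation}
The last term sums to $O(X^{1-\delta/2})$ over $d\le D$.

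Write $a/(qd^2)=a'/v$ in lowest terms, and put $g=(v,d)$. By Lemma \ref{Lu}(iii), $z_{\chi_0}=0$ unless $v>P$. By M\"obius inversion, the sum of $e(a'n/v)$ over the units $n$ modulo $v$ with $n\equiv t\ (g)$ has size at most $1$. Hence $z_{\chi_0}\lesssim g/(vd)$.

So the $d$ with $v>Pg$ or $|\lambda|X>P$ contribute $\lesssim X/P$ through the first term of \eqref{pointwise}. For the remaining $d$ we have $v\le PD$ and $|\theta-a'/v|\le P/X$. Since $2P^3D^2<X$, they all share one fraction $a'/v$. If $v>P$, their contribution is
\[
\lesssim\frac Xv\sum_{d\le D}\frac{(v,d)}d\lesssim\frac XP,
\]
and otherwise it is zero.\qed

\part{Circle method}\label{pcircle}

\section{Proof of Theorems \ref{T1}--\ref{T4}}

We need Maynard's $L^1$ bound \cite[Lemma 5.1]{May2}, in the form of \cite[Lemma 9.1]{Nath}:
\[
\frac1X\sum_{0\le t<X}\Big|\sum_{n\in\mathcal A_r}e(nt/X)\Big|\ll_b(3+\log b)^k.
\]
Put
\[
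\cE^\sharp(d,c)=\sum_n\Lambda(n)1_{\mathcal A_r}(n)\fu_d(n\bar c),
\]
and expand $1_{\mathcal A_r}$ in additive characters modulo $X$. Consider the sum in any one of Theorems \ref{T1}--\ref{T4}, with $\cE^\sharp$ in place of $\cE$. By the corresponding part of Theorem \ref{T5}, it is
\[
\lesssim XP^{-1/400}(3+\log b)^k=X^\zeta P^{-1/400}\Big(\frac{b(3+\log b)}{b-1}\Big)^k.
\]
When $b$ is large in terms of $\delta$, the last factor is at most $P^{1/800}$. So this sum is acceptable.

It remains to compare $\cE$ with $\cE^\sharp$. Insert \eqref{u2}, with $n\bar c$ in place of $n$. Dropping the condition $(n,d)=1$ costs $O(P^2(\log X)^2/\varphi(d))$. The main terms cancel, because $\sum_{g\mid f}\mu(f/g)=1_{f=1}$. Therefore
\begin{equation}\label{compare}
|\cE(d,c)-\cE^\sharp(d,c)|\ll\sum_{\substack{gl=d\\g\le P}}\frac{\tau(l)}{\varphi(l)}|\cE(g,c)|+\frac{P^2(\log X)^2}{\varphi(d)}.
\end{equation}
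The last term is negligible after summation. In Theorems \ref{T1}, \ref{T3} and \ref{T4}, the first term sums to
\[
\ll(\log X)^2\sum_{\substack{g\le P\\(g,b)=1}}\max_{(c,g)=1}|\cE(g,c)|.
\]
In Theorem \ref{T2}, write $g=g_1g_2$ with $g_i\mid d_i$. The first term of \eqref{compare} then sums to
\[
\ll(\log X)^4\sum_{\substack{g_1,g_2\le P\\(g_1,g_2)=(g_1g_2,bc)=1}}|\cE(g_1g_2,c)|.
\]
Since $P\le X^{1/9}$, both expressions are $O(X^\zeta(\log X)^{-A})$ by \cite[Theorems 1 and 2]{Nath}, as quoted in the introduction. This proves all four theorems.\qed

\end{document}
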